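\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tensor}[1]{\otimes_{#1}}
\newcommand{\can}{\mathsf{can}}
\DeclareMathOperator{\Hom}{Hom}
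\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Comatrix Corings and Descent without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with no flatness assumption, the corings whose comodules form an abelian category
with a generating set of small projectives. They are the infinite comatrix corings for which,
besides a faithfulness condition, one canonical descending series of submodules of a single
comodule reaches zero. This also characterizes the effective descent morphisms of noncommutative
rings. For extensions which are finitely presented as modules, the criterion becomes a condition on
the prime ideals of an endomorphism ring and, over an artinian ring, the splitting of finitely many
explicit maps. In general a transfinite criterion cannot be avoided: no ordinal bounds the length
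of the series, and the effective descent morphisms of countable rings do not form a Borel set.
\end{abstract}

\section*{Introduction}

Let $\fC$ be a coring over a ring $A$, let $\cA$ be a set of right $\fC$--comodules with direct sum
$\Sigma$, and let $R$ be the ring of colinear maps between members of $\cA$. El Kaoutit and
G\'omez-Torrecillas proved in \cite[Theorem 4.7]{EG2} that, \emph{when $\fC$ is flat as a left
$A$--module}, $\cA$ is a generating set of small projectives if and only if its members are finitely
generated and projective over $A$, $\fC$ is the associated infinite comatrix coring, and
${}_R\Sigma$ is faithfully flat. Their result extends \cite[Theorem 5.6]{Brz} and \cite[Theorem
3.2]{EG1}, and it was carried over to firm rings in \cite{GV, Gom, Ver}. The flatness hypothesis is
a real restriction. The comodules over a non-flat coring may form a Grothendieck category
\cite[Example 1.1]{EGL}. Moreover, by the theorem of Olivier and Joyal--Tierney (see \cite{JT,
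Mes1}), a homomorphism of commutative rings is an effective descent morphism exactly when it is
pure.

Two kinds of results are available without flatness. The first kind are sufficient conditions: a
ring homomorphism is an effective descent morphism whenever its character dual is a split
epimorphism of bimodules \cite{Mes1}; see also \cite{JT, CDV}. This condition is necessary in some
special situations, for instance over a separable algebra \cite{Mes2}, and the introduction of
\cite{Mes2} records the general question as not fully answered. The second kind are forms of Beck's
theorem. The functor $- \tensor{R} \Sigma$ is an equivalence if and only if $\Sigma$ is Galois and
the functor reflects isomorphisms and preserves an equalizer attached to each comodule \cite{Gom}.
By a variant of Duskin's theorem \cite[Theorem 2.3]{Mes3}, one may test instead all monomorphisms
whose cokernel pair splits after tensoring. These conditions are exact, but they range over a
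proper class of diagrams, even when all the data are finite dimensional.

In this paper we identify the property of the bimodule $\Sigma$ that takes the place of flatness. We
call it hypoflatness. It asks that one canonical descending series reach zero. Flatness means that
this happens at step $0$, and the bimodule condition of \cite{Mes1} makes it happen by step $1$. With
this notion we remove the flatness hypothesis from the theorem of El Kaoutit and G\'omez-Torrecillas
(Theorem \ref{main}), and we turn their Reconstruction Theorem into an equivalence (Theorem
\ref{reconstruction}). One would like, in addition, a criterion free of recursion, as purity is in
the commutative case. We give one for finitely presented extensions (Section \ref{sec:fp}), and we
prove that for arbitrary extensions no countable list of equational conditions can serve (Section
\ref{sec:orders}).

Some of the tools are classical. Testing on a character module goes back to Lambek \cite{Lam}, and
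the first term of our series is a value of the injective stabilization of the tensor product
\cite{AB}. The embedding of functors into tensor functors is that of Gruson and Jensen \cite{GJ}. The
idea that only monomorphisms need to be tested is in \cite{Mes3}.

\section{A first look: descent along a ring homomorphism}

We begin by stating what our results say about a homomorphism $R \to S$ of rings with unit; the
proofs are in the later sections. The homomorphism is an \emph{effective descent morphism} if $-
\tensor{R} S$ is an equivalence from right $R$--modules to right comodules over Sweedler's coring $S
\tensor{R} S$. It is \emph{left pure} if $N \to N \tensor{R} S$ is injective for every right
$R$--module $N$.

Let $E$ be the injective hull of the right $R$--module $S^+ = \Hom_{\ZZ}(S,\mathbb{Q}/\ZZ)$. Define
a descending series in $S^+ \tensor{R} S$ by
\begin{align*}
\ft^{(0)} &= \Ker (S^+ \tensor{R} S \to E \tensor{R} S), \\
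\ft^{(\alpha+1)} &= \Big\{ \sum \xi_i \otimes s_i \; : \; \sum \xi_i \otimes 1 \otimes s_i
\text{ lies in the image of } \ft^{(\alpha)} \tensor{R} S \Big\},
\end{align*}
and take intersections at limit ordinals. The next statement is a case of Theorem \ref{descent}.

\begin{theorem}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $R \to S$ is an effective descent morphism;
\item $N \tensor{R} S \neq 0$ for every right $R$--module $N \neq 0$, and $\ft^{(\alpha)} = 0$ for
some ordinal $\alpha$;
\item $R \to S$ is left pure, and $T(S) = 0$ for every additive functor $T$ from left $R$--modules
to abelian groups which commutes with direct limits, vanishes on $R$, and sends surjections of left
$S$--modules to surjections.
\end{enumerate}
\end{theorem}

Under finiteness conditions the series can be eliminated (Theorem \ref{primes} and Corollary
\ref{artinian}). The simplest case is this one.

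\begin{theorem}\label{introartin}
Let $R$ be left artinian and ${}_RS$ finitely generated. Then $R \to S$ is an effective descent
morphism if and only if every simple left $R$--module is a quotient of ${}_RS$ and, for each
indecomposable non-projective direct summand $W$ of ${}_RS$, the map
\[
\{ f \in \Hom_R(S,W) : f \text{ is not a split epimorphism} \} \longrightarrow W, \qquad
f \mapsto f(1),
\]
is a split epimorphism of left $R$--modules. Here $(rf)(s) = f(sr)$.
\end{theorem}

\begin{example}
Let $k$ be a field and embed $R = k[x]/(x^2)$ in $S = M_3(k)$ by $x \mapsto e_{12}$. Since $R$ is
self-injective, the inclusion splits on either side. The simple module $W = k \cong ke_{33}$ is a
direct summand of ${}_RS$. A splitting as in Theorem \ref{introartin} would give a linear form $f$
on $S$ with $f(1) = 1$ and $f(xS + Sx) = 0$ which is not a split epimorphism of $R$--modules. But
$e_{11}, e_{22} \in xS + Sx$, so $f(e_{33}) = 1$ and $f$ splits. Thus descent is not effective.
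\end{example}

The least $\alpha$ with $\ft^{(\alpha)} = 0$ will be called the height. The following is proved in
Section \ref{sec:orders}.

\begin{theorem}\label{orders}
Let $k$ be a field. To every linearly ordered set $\LL$ with a least element one can attach a left
pure extension of $k$--algebras, finite dimensional if $\LL$ is finite, which is an effective
descent morphism if and only if $\LL$ is well ordered. If $\LL$ is the ordinal $\gamma + 2$, its
height is greater than $\gamma$.
\end{theorem}

\section{Basic notions}

Throughout, $A$ is a ring with unit, and categories and functors are preadditive and additive,
respectively. Other rings may lack a unit, but they have a complete set of pairwise orthogonal
idempotents. We write $\M_R$ and ${}_R\M$ for the categories of unital right and left $R$--modules,
and $X^+ = \Hom_{\ZZ}(X,\mathbb{Q}/\ZZ)$. An object $P$ is \emph{small} if $\Hom(P,-)$ preserves
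coproducts.

Let $(\fC,\Delta,\epsilon)$ be an $A$--coring and $\M^{\fC}$ its category of right comodules. The
forgetful functor to $\M_A$ has the right adjoint $- \tensor{A} \fC$, and colimits of comodules are
computed in $\M_A$. In particular the epimorphisms are the surjective colinear maps. A monomorphism,
however, need not be injective. Every coaction $\rho_M : M \to M \tensor{A} \fC$ is colinear, and it
is a split monomorphism of $A$--modules.

For an $A$--submodule $U$ of a comodule $M$, put
\[
U' = \rho_M^{-1}\big( \im (U \tensor{A} \fC \to M \tensor{A} \fC) \big).
\]
The counit shows that $U' \subseteq U$. We call $U$ \emph{stable} if $U' = U$. Set $U^{(0)} = U$,
$U^{(\alpha+1)} = (U^{(\alpha)})'$, and $U^{(\lambda)} = \bigcap_{\alpha < \lambda} U^{(\alpha)}$ for
a limit ordinal $\lambda$.

\begin{lemma}\label{stable}
Let $f : M \to M_1$ be colinear, and let $U \subseteq M$, $V \subseteq M_1$ be $A$--submodules.
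\begin{enumerate}[(a)]
\item The series $U^{(\alpha)}$ is eventually equal to the largest stable submodule contained in $U$.
\item If $f(U) \subseteq V$, then $f(U^{(\alpha)}) \subseteq V^{(\alpha)}$ for all $\alpha$. Hence
$f$ sends stable submodules onto stable submodules, and $\im f$ is stable.
\item The stable submodules are the kernels of the surjective colinear maps. If ${}_A\fC$ is flat,
the kernel of every colinear map is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $U \mapsto U'$ preserves inclusions, and (b) follows by induction from
$\rho_{M_1} f = (f \tensor{A} \fC)\rho_M$. If $q : M \to M/U$ is the projection, right exactness of
the tensor product gives $U' = \Ker ((q \tensor{A} \fC)\rho_M)$. So $U$ is stable exactly when
$\rho_M$ induces a coaction on $M/U$. If ${}_A\fC$ is flat, then $\Ker(f \tensor{A} \fC) = (\Ker f)
\tensor{A} \fC$, which gives the last claim.
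\end{proof}

We recall what we need from \cite[Sections 3 and 4]{EG2}. Let $\omega$ be a functor from a small
category $\cA$ to the finitely generated projective right $A$--modules. Write $P$ for $\omega(P)$
and $P^* = \Hom_A(P,A)$, and put
\[
R = \bigoplus_{P,Q \in \cA} \Hom_{\cA}(P,Q), \quad S = \bigoplus_{P,Q \in \cA} \Hom_A(P,Q), \quad
\Sigma = \bigoplus_{P \in \cA} P, \quad \Sigma^{\dagger} = \bigoplus_{P \in \cA} P^*.
\]
The identities $1_P$ form a complete set of orthogonal idempotents in both $R$ and $S$, the functor
$\omega$ gives a ring homomorphism $R \to S$, and $S \cong \Sigma \tensor{A} \Sigma^{\dagger}$. The
\emph{infinite comatrix coring} is $\fD = \Sigma^{\dagger} \tensor{R} \Sigma$. It coacts on $\Sigma$
by the left $R$--linear map $p \mapsto \sum_i e_i \otimes e_i^* \otimes p$, where $p \in P$ and
$\{e_i, e_i^*\}$ is a dual basis of $P$. We use the functors
\[
\cL = - \tensor{R} \Sigma : \M_R \to \M^{\fD}, \qquad
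\cF = \bigoplus_{P \in \cA} \Hom_{\fD}(P,-), \qquad
\cG = - \tensor{A} \Sigma^{\dagger} : \M_A \to \M_R .
\]
Here $\cF$ is right adjoint to $\cL$, the functor $\cG$ is right adjoint to $- \tensor{R} \Sigma :
\M_R \to \M_A$, and $\cL\cG X$ is the comodule $X \tensor{A} \fD$. The transpose $\widehat{f} : N \to
\cG X$ of an $A$--linear map $f : \cL N \to X$ sends $n \in N1_P$ to $\sum_i f(n \otimes e_i) \otimes
e_i^*$. Therefore
\begin{equation}\label{transpose}
\cL\widehat{f} = (f \tensor{A} \fD)\,\rho_{\cL N}, \qquad \text{and} \qquad
\cL\widehat{f} = \rho_X f \quad \text{if $f$ is a map of comodules.}
\end{equation}

Two cases matter to us. A homomorphism $R \to S$ of rings with unit corresponds to a category $\cA$
with one object and $A = \Sigma = S$; then $\fD = S \tensor{R} S$. Secondly, $\cA$ may be a full
subcategory of $\M^{\fC}$, with $\omega$ the forgetful functor. Then $- \tensor{R} \Sigma : \M_R \to
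\M^{\fC}$ is left adjoint to $\bigoplus_P \Hom_{\fC}(P,-)$, and the counit at $\fC$ is a homomorphism
of corings $\can : \fD \to \fC$. If $\can$ is bijective, it identifies this adjunction with
$(\cL,\cF)$ \cite[Proposition 4.6]{EG2}.

\section{Hypoflat bimodules and reconstruction}

Fix a functor $\omega$ as above. Let $E$ be the injective hull of the right $R$--module $\cG(A^+)
\cong \bigoplus_P P^+$, and put
\[
\ft = \Ker \big( \cL\cG(A^+) \to \cL E \big) \subseteq A^+ \tensor{A} \fD .
\]
Here and below, $\Ker$ is computed in abelian groups.

\begin{definition}
The bimodule $\Sigma$ is \emph{hypoflat} if $\ft^{(\alpha)} = 0$ for some ordinal $\alpha$. The
least such $\alpha$ is its \emph{height}. It is \emph{faithfully hypoflat} if, in addition, $N
\tensor{R} \Sigma = 0$ implies $N = 0$.
\end{definition}

This one series controls all monomorphisms.

\begin{lemma}\label{universal}
Let $i : N \to N_1$ be a monomorphism in $\M_R$, and let $U = \Ker \cL i$. If $\ft^{(\alpha)} = 0$,
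then $U^{(\alpha)} = 0$. In particular, ${}_R\Sigma$ is flat if and only if $\Sigma$ is hypoflat of
height $0$.
\end{lemma}
\begin{proof}
Let $f : \cL N \to A^+$ be $A$--linear. The map $\widehat{f} : N \to \cG(A^+) \subseteq E$ extends to
$N_1$, so $\cL\widehat{f}(U) \subseteq \ft$. By Lemma \ref{stable}(b), $\cL\widehat{f}$ vanishes on
$U^{(\alpha)}$. By \eqref{transpose}, $f = (A^+ \tensor{A} \epsilon)\cL\widehat{f}$ vanishes on it as
well. Since $A^+$ is a cogenerator of $\M_A$, we get $U^{(\alpha)} = 0$.
\end{proof}

\begin{example}\label{heightone}
Let $R \to S$ be a homomorphism of rings with unit, and suppose that $S^+ \to R^+$ has an
$R$--bimodule section $\sigma$. This covers all pure homomorphisms of commutative rings. We show
that $S$ is faithfully hypoflat of height at most $1$. For $N \in \M_R$, define
\[
\theta_N : N \tensor{R} S \to N^{++}, \qquad
\theta_N(n \otimes s)(\xi) = \sigma\big(r \mapsto \xi(nr)\big)(s).
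\]
This map is right $R$--linear and natural in $N$, and $\theta_N(n \otimes 1) = \delta(n)$, where
$\delta : N \to N^{++}$ is the canonical pure monomorphism. So $N \tensor{R} S = 0$ forces $N = 0$.
Now take $N = S^+$. Since $N^{++} \to E^{++}$ is injective, $\theta_N(\ft) = 0$. For $u \in \ft'$ we
get $(\delta \tensor{R} S)(u) = (\theta_N \tensor{R} S)\rho(u) = 0$, and hence $u = 0$.
\end{example}

The next notion will describe hypoflatness in terms of left modules, with no reference to comodules.

\begin{definition}
A \emph{test functor} is a functor $T$ from ${}_R\M$ to abelian groups which commutes with direct
limits, satisfies $T(R) = 0$, and sends every surjection of left $S$--modules to a surjection.
\end{definition}

A test functor commutes with direct sums, and it vanishes on flat modules by Lazard's theorem.

\begin{lemma}\label{SigmaS}
Let $T$ be a functor on ${}_R\M$ which commutes with direct limits. Then $T$ preserves surjections
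of left $S$--modules if and only if $T(\Sigma \tensor{A} -)$ preserves surjections of left
$A$--modules. In that case, $T(\Sigma) = 0$ if and only if $T(S) = 0$.
\end{lemma}
\begin{proof}
The functors $\Sigma \tensor{A} - : {}_A\M \to {}_S\M$ and $\Sigma^{\dagger} \tensor{S} - : {}_S\M \to
{}_A\M$ preserve surjections, and $X \cong \Sigma \tensor{A} \Sigma^{\dagger} \tensor{S} X$ naturally
in $X \in {}_S\M$. This proves the first claim. For the second, each of the left $S$--modules $\Sigma$
and $S \cong \Sigma \tensor{A} \Sigma^{\dagger}$ is a quotient of a direct sum of copies of the other.
\end{proof}

Statement (ii) below is, in our setting, a form of the condition on monomorphisms in \cite[Theorem
2.3]{Mes3}. We use it as the link between the other statements.

\begin{theorem}\label{hypoflat}
Let $\cT = \{ N \in \M_R : N \tensor{R} \Sigma = 0\}$. The following statements are equivalent.
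\begin{enumerate}[(i)]
\item $\Sigma$ is hypoflat;
\item for every monomorphism $i$ in $\M_R$, the only stable submodule contained in $\Ker \cL i$ is
zero;
\item every test functor vanishes on $S$;
\item $\cT$ is a localizing subcategory, and $\cL$ induces an equivalence $\M_R/\cT \simeq \M^{\fD}$;
\item $\M^{\fD}$ is abelian and $\cL : \M_R \to \M^{\fD}$ preserves monomorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i) \Leftrightarrow (ii)$ This follows from Lemmas \ref{stable}(a) and \ref{universal}.

$(ii) \Rightarrow (iii)$ The functors from finitely presented left $R$--modules to abelian groups
form a Grothendieck category. An injective object $J$ of it is right exact. Indeed, an exact sequence
$W_1 \to W_0 \to W \to 0$ gives an exact sequence $0 \to \Hom(W,-) \to \Hom(W_0,-) \to \Hom(W_1,-)$,
to which we apply $\Hom(-,J)$ and Yoneda's lemma. Hence $J \cong N \tensor{R} -$, with $N =
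\bigoplus_P J(R1_P)$. An injective copresentation of the restriction of a test functor $T$ thus has
the form
\[
0 \longrightarrow T \longrightarrow N \tensor{R} - \xrightarrow{\; i \otimes - \;} N_1 \tensor{R} -
\]
for some $i : N \to N_1$. By taking direct limits, the sequence extends to an exact one on all of
${}_R\M$. Since $T(R) = 0$, the map $i$ is a monomorphism.

Put $U = T(\Sigma) = \Ker \cL i$. The coaction of $\Sigma$ is left $R$--linear, so $\rho_{\cL N}(U)
\subseteq T(\Sigma \tensor{A} \fD)$. Apply Lemma \ref{SigmaS} to a surjection from a free left
$A$--module onto $\fD$. It shows that $T(\Sigma \tensor{A} \fD)$ is generated by the elements $u
\otimes c$ with $u \in U$ and $c \in \fD$. So $U$ is stable, and therefore zero. By Lemma
\ref{SigmaS}, $T(S) = 0$.

$(iii) \Rightarrow (ii)$ Let $i : N \to N_1$ be a monomorphism, let $U \subseteq \Ker \cL i$ be stable,
and let $q : \cL N \to M = \cL N/U$ be the projection. Consider the monomorphism $j = (i,\widehat{q}) :
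N \to N_1 \oplus \cG M$ and the functor $T = \Ker (j \tensor{R} -)$. It commutes with direct limits
and vanishes on $R$. Now $\cL i$ factors through $q$, and $\cL\widehat{q} = \rho_M q$, where $\rho_M$
is a split monomorphism of $A$--modules. So, for every left $A$--module $V$,
\[
T(\Sigma \tensor{A} V) = \Ker (q \tensor{A} V) = \im (U \tensor{A} V \to \cL N \tensor{A} V).
\]
This functor of $V$ preserves surjections. By Lemma \ref{SigmaS}, $T$ is a test functor and $U =
T(\Sigma) = 0$.

$(ii) \Rightarrow (iv)$ We first claim that every stable $U \subseteq \cL N$ is the image of $\cL N_0
\to \cL N$ for some submodule $N_0$ of $N$. Let $q : \cL N \to M = \cL N/U$ be the projection, and put
$N_0 = \Ker \widehat{q}$. Write $\widehat{q} = jp$, with $p : N \to N/N_0$ the projection and $j$ a
monomorphism. By \eqref{transpose}, the kernel of $\cL j \circ \cL p$ is $U$. Since $\cL p$ is onto,
$\Ker \cL j = \cL p(U)$. This submodule is stable, hence zero. Thus $U = \Ker \cL p$, and the claim
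follows.

Next we show that the counit $\varepsilon_M : \cL\cF M \to M$ is bijective for every comodule $M$. The
submodule $\rho_M(M)$ of $\cL\cG M$ is stable. By the claim, it is the image of a colinear map $\cL N_0
\to \cL\cG M$, which we may write as $\rho_M g$ with $g : \cL N_0 \to M$ onto. The map $g$ is colinear
because $\rho_M \tensor{A} \fD$ is injective. It therefore factors through $\varepsilon_M$, which must
be onto. So $\Ker \varepsilon_M$ is stable, and it is the image of $\cL N_2$ for some $N_2 \subseteq
\cF M$. The composite $\cL N_2 \to \cL\cF M \to M$ is zero, and it corresponds by adjunction to the
inclusion $N_2 \to \cF M$. Hence $N_2 = 0$. We have proved that $\cF$ is full and faithful.

If $i$ is a monomorphism and $\cL i$ is either zero or surjective, then $\Ker \cL i$ is stable, so
$\cL i$ is injective. The first case shows that $\cT$ is closed under submodules. Since $\cL$
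preserves colimits, $\cT$ is localizing. The second case, together with right exactness, shows that
$\cL f$ is invertible whenever $\Ker f$ and $\Coker f$ lie in $\cT$. Conversely, if $\cL f$ is
invertible, then $\Coker f \in \cT$, and $\Ker f \in \cT$ by the first case.

Thus $\cL$ and the quotient functor $\M_R \to \M_R/\cT$ invert the same morphisms. Both have a full
and faithful right adjoint (see \cite[Chapitre III]{Gab} for the second). A functor with such an
adjoint is, up to equivalence, the localization at the morphisms it inverts \cite[Proposition
I.1.3]{GZ}. This gives (iv).

$(iv) \Rightarrow (v)$ The quotient category is abelian and the quotient functor is exact.

$(v) \Rightarrow (ii)$ If $U \subseteq \Ker \cL i$ is stable, the monomorphism $\cL i$ factors in
$\M^{\fD}$ through $q : \cL N \to \cL N/U$. So $q$ is both a monomorphism and an epimorphism in an
abelian category. It is then invertible, and $U = 0$.
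\end{proof}

In the following theorem, the fact that (i) makes $\can$ bijective is \cite[Theorem 3.8]{EG2}. For
flat corings, the description by a quotient category is in \cite[Section 4]{GV}.

\begin{theorem}[Reconstruction]\label{reconstruction}
Let $\fC$ be any $A$--coring, and let $\cA$ be a set of right $\fC$--comodules which are finitely
generated and projective over $A$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\M^{\fC}$ is abelian and $\cA$ is a generating set;
\item $\can : \Sigma^{\dagger} \tensor{R} \Sigma \to \fC$ is an isomorphism and $\Sigma$ is hypoflat.
\end{enumerate}
In that case, $- \tensor{R} \Sigma$ induces an equivalence $\M_R/\cT \simeq \M^{\fC}$.
\end{theorem}
\begin{proof}
$(i) \Rightarrow (ii)$ For $P \in \cA$, the group $\Hom_{\fC}(P,M)$ is the kernel of a natural map
$\Hom_A(P,M) \to \Hom_A(P, M \tensor{A} \fC)$, so it commutes with direct limits in $M$. If $f$ is a
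direct limit of monomorphisms, then each $\Hom_{\fC}(P,f)$ is injective, and so $f$ is a monomorphism.
Thus $\M^{\fC}$ is a Grothendieck category. The Gabriel--Popescu theorem for a set of generators
\cite{Mit}, \cite[Theorem 2.1]{Kuhn} says that $\bigoplus_P \Hom_{\fC}(P,-)$ is full and faithful and
that its left adjoint is exact. So $\can$, being a component of the counit, is bijective, and
statement (v) of Theorem \ref{hypoflat} holds.

$(ii) \Rightarrow (i)$ Theorem \ref{hypoflat} gives the equivalence $\M_R/\cT \simeq \M^{\fC}$. Every
comodule is then of the form $N \tensor{R} \Sigma$, hence a quotient of a direct sum of comodules
$1_PR \tensor{R} \Sigma = P$.
\end{proof}

\section{Small projective generators over an arbitrary coring}

We first state the descent theorem for an arbitrary functor $\omega$. It removes the flatness
condition from \cite[Theorem 4.9]{EG2}. For rings with unit, it was known from \cite[Theorem
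7.5]{Mes1} that statement (i) depends only on $R \to S$.

\begin{theorem}[Descent]\label{descent}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $- \tensor{R} \Sigma : \M_R \to \M^{\Sigma^{\dagger} \tensor{R} \Sigma}$ is an equivalence of
categories;
\item $\Sigma$ is faithfully hypoflat;
\item $R \to S$ is left pure and every test functor vanishes on $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (i) says that Theorem \ref{hypoflat}(iv) holds with $\cT = 0$, so it is equivalent to (ii).
If it holds, then $- \tensor{R} \Sigma : \M_R \to \M_A$ is a faithful functor. The unit $N \to \cG(N
\tensor{R} \Sigma) = N \tensor{R} S$ is then injective, and (iii) follows from Theorem \ref{hypoflat}.
Conversely, injectivity of this unit forces $\cT = 0$, so (iii) implies (ii).
\end{proof}

\begin{theorem}\label{main}
Let $\fC$ be any $A$--coring and $\cA$ any set of right $\fC$--comodules. Put $\Sigma = \bigoplus_{P
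\in \cA} P$, and consider the ring extension
\[
R = \bigoplus_{P,Q \in \cA} \Hom_{\fC}(P,Q) \subseteq \bigoplus_{P,Q \in \cA} \Hom_A(P,Q) = S .
\]
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\M^{\fC}$ is abelian and $\cA$ is a generating set of small projectives;
\item $- \tensor{R} \Sigma : \M_R \to \M^{\fC}$ is an equivalence of categories;
\item each $P \in \cA$ is finitely generated and projective over $A$, $\can$ is an isomorphism, and
$\Sigma$ is faithfully hypoflat;
\item each $P \in \cA$ is finitely generated and projective over $A$, $\can$ is an isomorphism, $R
\subseteq S$ is left pure, and every test functor vanishes on $S$.
\end{enumerate}
When they hold, ${}_A\fC$ is flat if and only if $\Sigma$ has height $0$.
\end{theorem}
\begin{proof}
$(i) \Rightarrow (iii)$ The functor $\Hom_A(P,-) \cong \Hom_{\fC}(P, - \tensor{A} \fC)$ preserves
surjections and direct sums, so $P_A$ is finitely generated and projective. By Theorem
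\ref{reconstruction}, $\can$ is bijective and $\Sigma$ is hypoflat. By (i), the functor $\cF\cL$
preserves cokernels and direct sums. The unit $N \to \cF\cL N$ is bijective for $N = 1_PR$, hence for
all $N$. So $\cL N = 0$ implies $N = 0$.

$(iii) \Leftrightarrow (iv)$ and $(iii) \Rightarrow (ii)$ These follow from Theorem \ref{descent}.

$(ii) \Rightarrow (i)$ The equivalence takes the generating set of small projectives $\{1_PR\}$ to
$\cA$.

Finally, if ${}_A\fC$ is flat, then $\ft$ is stable by Lemma \ref{stable}(c), so $\ft = 0$. If $\ft =
0$, then ${}_R\Sigma$ is flat. Since ${}_A\Sigma^{\dagger}$ is projective, $\Sigma^{\dagger} \tensor{R}
\Sigma$ is then a flat left $A$--module.
\end{proof}

The corings of \cite[Theorem 4.7]{EG2} are thus exactly those of height $0$. In \cite{EG2}, generating
sets of small projectives are considered only in Grothendieck categories. The next example shows that
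the word ``abelian'' cannot be omitted from (i).

\begin{example}
Let $A = \ZZ$ and $\fC = \ZZ g \oplus (\ZZ/2\ZZ)x$, with $g$ grouplike, $\Delta(x) = g \otimes x + x
\otimes g$ and $\epsilon(x) = 0$. A comodule is an abelian group $M$ with an endomorphism $d$ of $M/2M$
such that $d^2 = 0$. Let $P = \ZZ e_1 \oplus \ZZ e_2$ with $d\bar{e}_1 = \bar{e}_2$ and $d\bar{e}_2 =
0$. Then
\[
\Hom_{\fC}(P,M) = \{ (m_1,m_2) \in M^2 : d\bar{m}_1 = \bar{m}_2 \}.
\]
Every $m_1$ occurs in such a pair, and $m_2$ can be changed freely modulo $2M$. It follows that $P$ is
a small projective generator. Give $\ZZ$ and $\ZZ/2\ZZ$ the map $d = 0$. The element $(0,2) \in
\Hom_{\fC}(P,\ZZ)$ maps to zero in $\Hom_{\fC}(P,\ZZ/2\ZZ)$, but it is not divisible by $2$. So
$\Hom_{\fC}(P,-)$ does not preserve cokernels, and $\M^{\fC}$ is not abelian.
\end{example}

\section{Finitely presented extensions}\label{sec:fp}

In this section $R \to S$ is a homomorphism of rings with unit such that ${}_RS$ is finitely presented.
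By Theorem \ref{descent}(iii), the results also apply whenever $\cA$ is finite and ${}_R\Sigma$ is
finitely presented, since ${}_RS$ is then a direct summand of some $\Sigma^n$.

Let $\Gamma$ be the ring of left $R$--linear maps $S \to S$ under composition. Let $I_0$ be the ideal
of those which factor through some $R^m$. For a two-sided ideal $I$ of $\Gamma$, put
\[
I^{\sharp} = \{ \beta(1 \otimes -) \; : \; \beta \in \Hom_R(S \tensor{R} S, S), \;
\beta(- \otimes s) \in I \text{ for all } s \in S \}.
\]
Replacing $\beta$ by $f\beta$ or by $\beta(S \tensor{R} f)$, with $f \in \Gamma$, shows that
$I^{\sharp}$ is an ideal. Taking $\beta(a \otimes s) = f(as)$ with $f \in I$ shows that $I \subseteq
I^{\sharp}$. The map $\beta(- \otimes rs)$ is right multiplication by $r$ followed by $\beta(- \otimes
s)$, so the condition on $\beta$ need only be checked on a finite set of generators of ${}_RS$. Hence
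$I \mapsto I^{\sharp}$ commutes with unions of chains. Set $I_{n+1} = I_n^{\sharp}$.

\begin{theorem}\label{primes}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $S$ is hypoflat;
\item $\fq^{\sharp} \neq \fq$ for every prime ideal $\fq$ of $\Gamma$ containing $I_0$;
\item $I_n = \Gamma$ for some integer $n \geq 0$.
\end{enumerate}
In case (iii), the height is at most $n$. Consequently, $R \to S$ is an effective descent morphism if
and only if it is left pure and (ii) holds.
\end{theorem}
\begin{proof}
$(i) \Rightarrow (ii)$ Suppose that $I_0 \subseteq I = I^{\sharp}$. We prove that $I = \Gamma$. For a
finitely presented left $R$--module $W$, put
\[
Y(W) = \Hom_R(W,S) \big/ \{ g : gh \in I \text{ for all } h \in \Hom_R(S,W) \}.
\]
This is a contravariant functor with $Y(R) = 0$ and $Y(S) = \Gamma/I$. Let $T$ be the extension of $W
\mapsto Y(W)^+$ to ${}_R\M$ which commutes with direct limits. For an element $x$ of a left
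$S$--module $X$, write $\lambda_x : S \to X$ for the map $a \mapsto ax$. We claim that
\begin{equation}\label{generated}
T(X) = \sum_{x \in X} \im T(\lambda_x).
\end{equation}
By taking direct limits, we may assume that $X$ is finitely presented over $S$, and hence over $R$.
Choose an $S$--linear surjection $\pi : S^m \to X$. It suffices to show that $Y(\pi)$ is injective.

Let $g \in \Hom_R(X,S)$ be such that $g\pi$ is zero in $Y(S^m)$. Each $\lambda_x$ factors through
$\pi$, so $g\lambda_x \in I$. Given $h \in \Hom_R(S,X)$, define $\beta(a \otimes s) = g(ah(s))$. Then
$\beta(- \otimes s) = g\lambda_{h(s)} \in I$, and so $gh = \beta(1 \otimes -) \in I^{\sharp} = I$. Thus
$g$ is zero in $Y(X)$, which proves \eqref{generated}.

By \eqref{generated}, $T$ preserves surjections of $S$--modules, so it is a test functor. Theorem
\ref{hypoflat} gives $(\Gamma/I)^+ = T(S) = 0$.

$(ii) \Rightarrow (iii)$ Otherwise, $\bigcup_n I_n$ is a proper ideal fixed by $\sharp$. By Zorn's
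lemma it lies in an ideal $\fq$ which is maximal among the proper fixed ideals. We show that $\fq$ is
prime, contradicting (ii). Let $J_1, J_2$ be ideals with $J_1J_2 \subseteq \fq$ and $J_1 \not\subseteq
\fq$. Then $I = \{ f \in \Gamma : J_1 f \subseteq \fq \}$ is a proper ideal containing $\fq$ and $J_2$.
Suppose that $\beta(- \otimes s) \in I$ for all $s$. For $j \in J_1$ we have $j\beta(- \otimes s) \in
\fq$ for all $s$, whence $j\beta(1 \otimes -) \in \fq^{\sharp} = \fq$. So $I^{\sharp} = I$. By
maximality $I = \fq$, and therefore $J_2 \subseteq \fq$.

$(iii) \Rightarrow (i)$ We show by induction that $S^+ \tensor{R} f$ vanishes on $\ft^{(n)}$ for every
$f \in I_n$. For $n = 0$ this holds because $S^+ \tensor{R} R^m \to E \tensor{R} R^m$ is injective. Let
$f = \beta(1 \otimes -)$, with all $\beta(- \otimes s)$ in $I_n$, and let $u \in \ft^{(n+1)}$. Write
$\rho(u) = \sum_j u_j \otimes s_j$ in $S^+ \tensor{R} S \tensor{R} S$, with $u_j \in \ft^{(n)}$. Then
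\[
(S^+ \tensor{R} f)(u) = (S^+ \tensor{R} \beta)\rho(u)
= \sum_j \big(S^+ \tensor{R} \beta(- \otimes s_j)\big)(u_j) = 0 .
\]
So $1 \in I_n$ implies $\ft^{(n)} = 0$.

The last assertion follows from Theorems \ref{hypoflat} and \ref{descent}.
\end{proof}

For finite dimensional algebras over a field, each $I_n$ is found by solving linear equations, and the
chain stops after at most $\dim \Gamma$ steps. The next corollary is Theorem \ref{introartin}, written
by means of the adjunction $\Hom_R(S \tensor{R} W,W) \cong \Hom_R(W,\Hom_R(S,W))$.

\begin{corollary}\label{artinian}
Let $R$ be left artinian and ${}_RS$ finitely generated. Then $R \to S$ is an effective descent
morphism if and only if
\begin{enumerate}[(a)]
\item every simple left $R$--module is a quotient of ${}_RS$, and
\item for every indecomposable non-projective direct summand $W$ of ${}_RS$ there is an $R$--linear map
$\beta : S \tensor{R} W \to W$ such that $\beta(1 \otimes -) = 1_W$ and none of the maps $\beta(-
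\otimes w) : S \to W$ is a split epimorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $R$ is semiprimary, every nonzero right module has a simple quotient. Reducing modulo the
radical, we see that (a) holds if and only if $N \tensor{R} S = 0$ implies $N = 0$. It remains to
compare (b) with Theorem \ref{primes}(ii).

The module ${}_RS$ has finite length, so $\Gamma$ is semiprimary and its prime ideals are maximal. By
the Krull--Schmidt theorem, they are the ideals
\[
\fq_W = \{ f \in \Gamma : pfi \text{ is not invertible for any } i : W \to S, \; p : S \to W \},
\]
where $W$ runs over the indecomposable direct summands of ${}_RS$. We have $I_0 \subseteq \fq_W$ if and
only if $W$ is not projective.

Suppose that $\beta_0 : S \tensor{R} S \to S$ witnesses $\fq_W^{\sharp} \neq \fq_W$. Choose $i$ and $p$
with $p \circ \beta_0(1 \otimes -) \circ i = 1_W$, and put $\beta = p\beta_0(S \tensor{R} i)$. Then
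$\beta(- \otimes w) = p\beta_0(- \otimes i(w))$ is not a split epimorphism, because $\beta_0(- \otimes
i(w)) \in \fq_W$. So $\beta$ is as in (b).

Conversely, let $\beta$ be as in (b). Choose $i$ and $p$ with $pi = 1_W$, and put $\beta_0 = i\beta(S
\tensor{R} p)$. Then $\beta_0(1 \otimes -) = ip \notin \fq_W$. Suppose that $p_1 \circ \beta_0(- \otimes
s) \circ i_1$ is an automorphism of $W$ for some $s$, $p_1$, $i_1$. Then the endomorphism $\beta(-
\otimes p(s)) \circ i_1$ of $W$ is injective, hence bijective, against (b). So every $\beta_0(- \otimes
s)$ lies in $\fq_W$, and $\fq_W^{\sharp} \neq \fq_W$.
\end{proof}

\section{Descent and well ordered sets}\label{sec:orders}

Let $k$ be a field, and let $\LL$ be a linearly ordered set with least element $0$. For $a \in \LL$, let
$e_a$ and $d_a$ be the characteristic functions of $\{ b : b \leq a \}$ and of $\{a\}$. Let $B$ be the
unital subalgebra of $k^{\LL}$ that they generate. Since $B$ is commutative and generated by
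idempotents, $B_{\mathfrak{m}} = B/\mathfrak{m} = k$ for each maximal ideal $\mathfrak{m}$. Consider the
following ring and right modules of row vectors:
\[
A = \begin{pmatrix} B & B \\ 0 & B \end{pmatrix}, \qquad P_* = (0,B), \qquad
P_a = (d_aB, e_aB) = d_a(B,B) \oplus (e_a - d_a)(0,B).
\]
These modules are finitely generated and projective. Let $x_a : P_* \to P_a$ be multiplication by $e_a$.
Let $\cA$ be the category with objects $P_*$ and $P_a$ $(a \in \LL)$ whose morphisms are the scalar
multiples of the identities $1_*, 1_a$ and of the maps $x_a$. We obtain rings $R \subseteq S$ and a
bimodule $\Sigma$. The left ideal $R1_*$ has the basis $\{1_*\} \cup \{x_a : a \in \LL\}$, and $R1_a =
k1_a$.

For an initial segment $c$ of $\LL$, put $W_c = R1_*/\sum_{a \in c} kx_a$. We write $W_{<b}$ and
$W_{\leq b}$ when $c$ is $\{a : a < b\}$ and $\{a : a \leq b\}$, respectively.

\begin{lemma}\label{wellordered}
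The extension $R \subseteq S$ is left pure. If $\LL$ is well ordered, every test functor vanishes on $S$.
\end{lemma}
\begin{proof}
The two coordinates decompose the $R$--$B$--bimodule $\Sigma$ as $\Sigma_1 \oplus \Sigma_2$, where
\[
\Sigma_1 = \bigoplus_a d_aB \cong \bigoplus_a R1_a, \qquad \Sigma_2 = B \oplus \bigoplus_a e_aB .
\]
For a maximal ideal $\mathfrak{m}$ of $B$, the set $c = \{ a : e_a \in \mathfrak{m} \}$ is an initial
segment, and
\begin{equation}\label{stalk}
\Sigma_2 \tensor{B} B_{\mathfrak{m}} \cong W_c .
\end{equation}
In particular $\Sigma_2 d_b \cong W_{<b}$. For $b = 0$ this is $R1_*$, so ${}_RR$ is isomorphic to a
direct summand of ${}_R\Sigma$. Hence the functor $- \tensor{R} \Sigma$ is faithful, and the unit $N \to
N \tensor{R} S$ is injective.

Let $A$ act on the column space $V = k^2$ through evaluation at $b$, and let $V_1$ be the submodule
spanned by the first basis vector. Then $\Sigma \tensor{A} V \cong \Sigma_2d_b \cong W_{<b}$, and the
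image of $\Sigma \tensor{A} V_1 \cong \Sigma_1d_b$ in it is $kx_b$. So $\Sigma \tensor{A} (V/V_1) \cong
W_{\leq b}$. It follows that $T(W_{<b}) \to T(W_{\leq b})$ is onto for every test functor $T$.

Now let $\LL$ be well ordered. We prove $T(W_c) = 0$ by induction on $c$. The module $W_{\emptyset}$ is
projective. If $c$ has a greatest element $b$, we use the surjection just found. Otherwise, $W_c =
\varinjlim_{b \in c} W_{<b}$.

Finally, $T(\Sigma_2)$ is a $B$--module. Since $B_{\mathfrak{m}}$ is a direct limit of finitely generated
free $B$--modules, $T(\Sigma_2) \tensor{B} B_{\mathfrak{m}} \cong T(\Sigma_2 \tensor{B}
B_{\mathfrak{m}})$. By \eqref{stalk}, this is zero for every $\mathfrak{m}$, so $T(\Sigma_2) = 0$. As
$\Sigma_1$ is projective, $T(\Sigma) = 0$, and Lemma \ref{SigmaS} gives $T(S) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
We take the extension $\widetilde{R} = k \oplus R \subseteq k \oplus S = \widetilde{S}$ obtained by
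adjoining a unit. It is finite dimensional if $\LL$ is finite.

To see that it is left pure, let $N$ be a right $\widetilde{R}$--module, and suppose that $n \otimes 1 =
0$ in $N \tensor{\widetilde{R}} \widetilde{S}$. The projection $\widetilde{S} \to k = \widetilde{R}/R$
shows that $n \in NR$. For each $P \in \cA$, the element $n1_P \otimes 1_P$ is zero in $N
\tensor{\widetilde{R}} S1_P = NR \tensor{R} S1_P$. By Lemma \ref{wellordered}, $n1_P = 0$. Hence $n = 0$.

Suppose that $\LL$ is well ordered, and let $T$ be a test functor for $\widetilde{R} \subseteq
\widetilde{S}$. Since $R$ is a projective left $\widetilde{R}$--module, the restriction of $T$ to ${}_R\M$
is a test functor for $R \subseteq S$. So $T(S) = 0$. The left $\widetilde{R}$--module $k =
\widetilde{R}/R$ is flat, because $R$ is a directed union of direct summands of $\widetilde{R}$.
Therefore $T(k) = 0$, and $0 \to S \to \widetilde{S} \to k \to 0$ is a direct limit of split exact
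sequences. It follows that $T(\widetilde{S}) = 0$. By Theorem \ref{descent}, descent is effective.

Now let $\LL$ be arbitrary, and let $\fD$ be Sweedler's coring of $\widetilde{R} \subseteq
\widetilde{S}$. Consider the comodule $M = 1_*\widetilde{R} \tensor{\widetilde{R}} \widetilde{S} =
1_*\widetilde{S}$. Let $i : 1_*\widetilde{R} \to E_*$ be an injective hull, and put
\[
U = \Ker (i \tensor{\widetilde{R}} \widetilde{S}), \qquad U_a = \{ u \in M : x_au = 0 \}.
\]
Left multiplication by $x_a$ is a monomorphism $1_*\widetilde{R} = k1_* \to 1_a\widetilde{R}$. So $i$
factors through it, and $U_a \subseteq U$. We claim that
\begin{equation}\label{step}
U_a \subseteq U_b' \quad \text{and} \quad U_b \neq 0 \qquad \text{whenever } b < a .
\end{equation}
Since $e_bd_a = 0$, multiplication by $e_b$ is an $A$--linear map $y : P_a \to P_*$. The element $z = 1_*
- yx_a$ of $S$ is multiplication by $1 - e_b$ on $P_*$. Thus $z \neq 0$ and $x_bz = 0$, so that $0 \neq
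zM \subseteq U_b$. Let $u \in U_a$. Left multiplication by $x_a$ is colinear, so $x_a\rho(u) = 0$. Hence
$\rho(u) = z\rho(u)$ lies in the image of $U_b \tensor{\widetilde{S}} \fD$. This proves \eqref{step}.

If $\LL$ contains a sequence $a_1 > a_2 > \cdots$, then $\sum_n U_{a_n}$ is a nonzero stable submodule of
$U$, by \eqref{step}. By Theorems \ref{hypoflat} and \ref{descent}, descent is not effective.

If $\LL$ is the ordinal $\gamma + 2$, then $U_a \subseteq U^{(a)}$ for all $a \in \LL$. Indeed, this is
clear for $a = 0$, and for $a > 0$ induction and \eqref{step} give $U_a \subseteq \bigcap_{b < a}
U^{(b+1)} = U^{(a)}$. Thus $U^{(\gamma)} \supseteq U_{\gamma} \neq 0$. By Lemma \ref{universal}, the height
is greater than $\gamma$.
\end{proof}

Already for a finite $\LL$ with at least three elements, we get effective descent morphisms of finite
dimensional algebras which are neither flat nor covered by the bimodule condition of Example
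\ref{heightone}.

Our last result concerns the form that any criterion must have. Regard a ring extension as a ring with a
distinguished subring. Such structures on the set $\mathbb{N}$ form a standard Borel space. Purity, on one
side or as bimodules, and flatness are expressed by countably many conditions on finite systems of linear
equations. So they define Borel sets.

\begin{corollary}
The effective descent morphisms do not form a Borel set in the space of countable ring extensions. In
particular, they cannot be characterized, even among left pure extensions, by a set of first order
sentences, or by a sentence with countable conjunctions and disjunctions.
\end{corollary}
\begin{proof}
Take $k = \ZZ/2\ZZ$, and let $\LL$ range over the linear orders on $\mathbb{N}$ with least element $0$. The
well orders do not form a Borel subset of this space \cite[Theorem 27.12]{Kec}.

We have $P_* \cong \mathrm{diag}(0,1)A$ and $P_a \cong \mathrm{diag}(d_a, e_a - d_a)A$. So the elements of
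$\widetilde{S}$ and of $\widetilde{R}$, and the ring operations, are described by countably many formal
expressions in the symbols $e_a, d_a$, in a way that does not depend on $\LL$. Two expressions give the same
element if and only if finitely many polynomials in the $e_a, d_a$ vanish at every point of $\mathbb{N}$.
This is a closed condition on $\LL$. Enumerating the expressions and keeping the first one for each element,
we see that $\LL \mapsto (\widetilde{R} \subseteq \widetilde{S})$ is a Borel map. By Theorem \ref{orders}, its
values are left pure, and the inverse image of the effective descent morphisms is the set of well orders.
This proves the first assertion. The second follows, since the models of such sentences form a Borel set
\cite[Section 16.C]{Kec}.
\end{proof}

\end{document}
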